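\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\sfD{\mathsf{D}}
\def\sfA{\mathsf{A}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\sGr}{\underline{\mathsf{Gr}}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\title{Exotic shapes and the converse of Happel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

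\begin{document}

\begin{abstract}
We construct an algebra $\Gamma$ of finite global dimension and infinitely many small categories $Q$ such that, for every algebra $A$, the $Q$-shaped derived category $\sfD_Q(A)$ is equivalent to the classic derived category $\sfD(\Gamma\otimes_k A)$. No two of these categories are derived equivalent. Only one is derived equivalent to a category covered by the tilting theorem of Gratz, Holm, J{\o}rgensen, and Stevenson.

\medskip
\noindent
In particular, Happel's theorem has no converse, even up to derived equivalence: a self-injective category whose stable category has a tilting object need not be derived equivalent to any repetitive category. The main tool is a theorem which extends a stable equivalence from a corner of a symmetric algebra to the whole algebra.
\end{abstract}

\maketitle

\section{Introduction}

Theorem \ref{thm:A} below, our main result, shows that there are triangulated equivalences
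\begin{equation}\label{equ:classic}
  \sfD_Q(A)\cong\sfD(\Gamma\otimes_k A)
\end{equation}
which the known constructions cannot produce. Here $\sfD_Q(A)$ is the $Q$-shaped derived category of Holm and J{\o}rgensen \cite{HJ-jlms,HJ-intro}, the algebra $A$ is arbitrary, and $\Gamma$ is a finite dimensional algebra. The category $Q$ is the \emph{shape} of a finite dimensional $\ZZ$-graded self-injective algebra $\Lambda$, that is, the category of indecomposable graded projective $\Lambda$-modules.

The prototype of \eqref{equ:classic} is Happel's theorem \cite{Happel}, where $A=k$, the algebra $\Gamma$ has finite global dimension, and $Q$ is its repetitive category. Yamaura \cite{Yamaura} extended it to every $\Lambda$ which is non-negatively graded with $\Lambda_0$ of finite global dimension. Gratz, Holm, J{\o}rgensen, and Stevenson \cite{GHJS} then obtained \eqref{equ:classic} for these shapes and all $A$. Other approaches are due to Jasso \cite{Jasso} and Slaftsos \cite{Slaftsos}.

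It is natural to ask whether this accounts for every shape satisfying \eqref{equ:classic}. The question has to be put up to derived equivalence, since a derived equivalence preserves the stable category but can destroy the non-negativity of a grading. For $\Gamma$ hereditary there is a positive answer: Peng and Xiao \cite{PX} showed that repetitive categories of tilted algebras are closed under stable equivalence. We show that the answer is negative in general, using the following objects.
\begin{itemize}
\setlength\itemsep{4pt}
\item $k$ is an algebraically closed field of any characteristic.
\item $C$ is the $12$-dimensional local algebra $k\langle x,v\rangle/(x^3,\ v^2,\ vxv,\ vx^2v)$.
\item $\Gamma$ is a quasi-hereditary algebra with $12$ simple modules which has $C$ as a corner; see Section \ref{ssec:Gamma}.
\item $\Lambda=\Gamma\ltimes\Gamma^*$ is the trivial extension, with $\Gamma^*$ in degree $1$. Its shape is the repetitive category of $\Gamma$.
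\end{itemize}

\begin{ThmIntro}[=Theorem \ref{thm:main}]\label{thm:A}
There are finite dimensional graded self-injective algebras $\Lambda=\Lambda^{(0)},\Lambda^{(1)},\Lambda^{(2)},\ldots$ whose shapes $Q^{(m)}$ have the following properties.
\begin{enumerate}
\item $\sfD_{Q^{(m)}}(A)\cong\sfD(\Gamma\otimes_kA)$ for every $m$ and every $k$-algebra $A$.
\item The $Q^{(m)}$ are pairwise not derived equivalent.
\item For $m\geq1$, the category $Q^{(m)}$ is not derived equivalent to the shape of any non-negatively graded self-injective algebra. In particular, it is not derived equivalent to the repetitive category of any finite dimensional algebra.
\end{enumerate}
\end{ThmIntro}

\noindent
The phenomenon remains visible without gradings. For odd $m$ the algebra $\Lambda^{(m)}$ is stably equivalent of Morita type, but not derived equivalent, to the trivial extension of $\Gamma$; see Corollary \ref{cor:ungraded}. We do not obtain a classification of the shapes satisfying \eqref{equ:classic}. Theorem \ref{thm:A} shows that such a classification must distinguish infinitely many derived equivalence classes over a single $\Gamma$.

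The algebras are built by the following general result. A \emph{stable extension} is an inclusion of self-injective algebras for which induction and restriction form a stable equivalence of Morita type; the precise conditions are in Definition \ref{def:stable}.

\begin{ThmIntro}[=Theorem \ref{thm:corner}]\label{thm:B}
Let $\Lambda$ be a graded symmetric algebra and $e\in\Lambda_0$ an idempotent. For every stable extension $e\Lambda e\subseteq E$ there is a stable extension $\Lambda\subseteq\Lambda'$ with $e\Lambda'e=E$ and $\Lambda'/\Lambda'e\Lambda'=\Lambda/\Lambda e\Lambda$.
\end{ThmIntro}

\noindent
A corner of an algebra of finite global dimension can have infinite global dimension, and its trivial extension can then have unexpected stable autoequivalences. We use the twists of Dugas \cite{Dugas}, see also \cite{LL}, and feed them into Theorem \ref{thm:B}. The resulting shapes are told apart by positive definite hermitian forms over $\ZZ[q^{\pm1}]$ which are not extended from $\ZZ$. Forms of this kind are familiar from the topology of $4$-manifolds \cite{HT}. Theorem \ref{thm:B} was suggested by the reduction of simple-minded systems in \cite{CSP}; for other ways of enlarging a stable equivalence see \cite{LX}.

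Section \ref{sec:prelim} collects preliminaries, Section \ref{sec:main} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:ex} treats examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded algebras and their shapes}

All algebras other than the coefficient algebra $A$ are finite dimensional over $k$. Gradings are by $\ZZ$ and may have negative part. Modules are right modules, $X(s)_t=X_{s+t}$, and $X^*$ is the $k$-dual. A graded module or bimodule is projective if and only if it is projective without its grading. We write $\cZ=\ZZ[q^{\pm1}]$, with the involution $\overline q=q^{-1}$, and $\dim_qX=\sum_t(\dim X_t)q^t$.

Let $\Lambda$ be graded and self-injective. Its \emph{shape} $Q$ is the full subcategory of $\Gr\Lambda$ on representatives of the indecomposable projectives. It is Hom-finite and locally bounded, its endomorphism rings are local with residue field $k$, and its radical is nilpotent. The Nakayama functor $\nu=-\otimes_\Lambda\Lambda^*$ is a Serre functor on $Q$ and on $\mathsf{K}^b(\proj Q)$. So $Q$ satisfies \cite[Setup 1.1]{HJ-intro}, the category $\sfD_Q(A)$ is defined, and $\sfD_Q(k)=\sGr\Lambda$ is the stable category of graded modules.

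Two shapes $Q$ and $Q'$ are \emph{derived equivalent} if there is a $k$-linear triangulated equivalence $\mathsf{K}^b(\proj Q)\cong\mathsf{K}^b(\proj Q')$. A $k$-linear triangulated equivalence of the unbounded derived categories restricts to such an equivalence on compact objects.

We quote two results. The first is \cite[Theorem A]{GHJS} for a trivial extension, where the tilting object is the module $\Gamma$.

\begin{thm}\label{thm:GHJS}
Let $\Gamma$ have finite global dimension and let $Q$ be the shape of $\Gamma\ltimes\Gamma^*$, with $\Gamma^*$ in degree $1$. Then $\sfD_Q(A)\cong\sfD(\Gamma\otimes_kA)$ for every $k$-algebra $A$.
\end{thm}

\begin{thm}[{\cite{Jasso}}]\label{thm:Jasso}
If $\sfD_Q(k)\cong\sfD_{Q'}(k)$ as dg enhanced triangulated categories, then $\sfD_Q(A)\cong\sfD_{Q'}(A)$ for every $k$-algebra $A$.
\end{thm}

\subsection{Stable extensions}

For a unital inclusion of algebras $\Delta\subseteq E$, let $\Omega_{E/\Delta}$ be the kernel of the multiplication $E\otimes_\Delta E\to E$, and put $dy=1\otimes y-y\otimes1$. There is a standard isomorphism of $E$-$\Delta$-bimodules
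\begin{equation}\label{equ:Omega}
 E\otimes_\Delta(E/\Delta)\xrightarrow{\ \sim\ }\Omega_{E/\Delta},\qquad y\otimes y'\mapsto y\,dy'.
\end{equation}

\begin{defn}\label{def:stable}
A unital inclusion $\Delta\subseteq E$ of graded self-injective algebras is a \emph{stable extension} if $E/\Delta$ is a projective $\Delta$-bimodule and $\Omega_{E/\Delta}$ is a projective $E$-bimodule.
\end{defn}

Projective bimodules over a self-injective algebra are injective. For a stable extension we therefore have isomorphisms of graded bimodules
\[
 E\cong\Delta\oplus E/\Delta\qquad\text{and}\qquad E\otimes_\Delta E\cong E\oplus\Omega_{E/\Delta}.
\]
So $E$ is projective over $\Delta$ on both sides and gives a stable equivalence of Morita type.

\begin{lem}\label{lem:transfer}
Let $\Delta\subseteq E$ be a stable extension, and let $Q$ and $Q'$ be the shapes of $\Delta$ and $E$. Then $\sfD_Q(A)\cong\sfD_{Q'}(A)$ for every $k$-algebra $A$.
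\end{lem}

\begin{proof}
Induction and restriction are exact and preserve projectives. The cokernel of the unit at $X$ is $X\otimes_\Delta E/\Delta$, and the kernel of the counit at $Y$ is $Y\otimes_E\Omega_{E/\Delta}$. Both are projective, so $\sGr\Delta\cong\sGr E$. Induction also gives a dg functor between the categories of acyclic complexes of graded projectives, so the equivalence is enhanced. Now apply Theorem \ref{thm:Jasso}.
\end{proof}

\begin{lem}\label{lem:End}
Let $\Delta$ be a graded local symmetric algebra. Let $M\neq0$ be a finite dimensional graded $\Delta$-bimodule, projective on each side, such that $-\otimes_\Delta M$ is an autoequivalence of the ungraded stable category. Then the left action makes $\Delta\subseteq E=\End_\Delta(M_\Delta)$ a stable extension.
\end{lem}

\begin{proof}
The bimodule $M$ is free on each side. So $\Delta\to E$ is injective, and $E$ is Morita equivalent to $\Delta$. Put $M^\vee=\Hom_\Delta(M_\Delta,\Delta)$. Up to grading this is $M^*$, so it is also free on each side, and $E=M\otimes_\Delta M^\vee$. The bimodules
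\[
 P=E/\Delta\qquad\text{and}\qquad P'=\ker(M^\vee\otimes_\Delta M\twoheadrightarrow\Delta)
\]
are projective on each side.

The functor $-\otimes_\Delta M^\vee$ is right adjoint to $-\otimes_\Delta M$, also on the stable category. So the unit and counit are stable isomorphisms, and $k\otimes_\Delta P$ and $k\otimes_\Delta P'$ are projective. If a bimodule $N$ is left projective and $k\otimes_\Delta N$ is projective, then
\[
 \Tor_1^{\Delta^{\mathrm{op}}\otimes\Delta}(N,k)=\Tor_1^\Delta(k\otimes_\Delta N,k)=0,
\]
so $N$ is projective over the local algebra $\Delta^{\mathrm{op}}\otimes\Delta$. Hence $P$ and $P'$ are projective bimodules. Finally, $\Omega_{E/\Delta}=M\otimes_\Delta P'\otimes_\Delta M^\vee$ is a projective $E$-bimodule by Morita equivalence.
\end{proof}

\subsection{The Euler form of a shape}

Let $\Lambda$ be graded self-injective with shape $Q$. Write $\mathsf{K}(\Lambda)$ for the Grothendieck group of $\mathsf{K}^b(\proj Q)$ and $\chi$ for its Euler form. We make $\mathsf{K}(\Lambda)$ a $\cZ$-module by $q[X]=[X(-1)]$ and put
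\[
 \{X,Y\}=\sum_s\chi\big(Y,X(s)\big)\,q^s.
\]
This is linear in $X$ and conjugate linear in $Y$. For idempotents $f,g\in\Lambda_0$ we have $\{f\Lambda,g\Lambda\}=\dim_qf\Lambda g$.

A \emph{lattice} will mean a free $\cZ$-module of finite rank with a hermitian form $\langle-,-\rangle$ of non-zero determinant. It is \emph{extended} if it has a basis whose Gram matrix has entries in $\ZZ$. We say that $\Lambda$ \emph{has lattice} $L$ if there is an isomorphism of $\cZ$-modules $\mathsf{K}(\Lambda)\cong L$ under which $\{-,-\}=(1+q)\langle-,-\rangle$.

\begin{lem}\label{lem:invariant}
Let $\Lambda$ and $\Lambda'$ be graded self-injective algebras with derived equivalent shapes $Q$ and $Q'$. Suppose that $\Lambda$ has lattice $L$.
\begin{enumerate}
\item If $\Lambda'$ has lattice $L'$, then $L$ and $L'$ are isometric.
\item If $\Lambda'$ is non-negatively graded, then $L$ is extended.
\end{enumerate}
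\end{lem}

\begin{proof}
As $L$ is hermitian, $\{Y,X\}=q\,\overline{\{X,Y\}}$. Comparing constant terms gives $\chi(X,Y)=\chi(Y,X(1))$, while Serre duality gives $\chi(X,Y)=\chi(Y,\nu X)$. By non-degeneracy, $\nu$ acts on $\mathsf{K}(\Lambda)$ as $q^{-1}$. So the $\cZ$-module structure and the form $\{-,-\}$ are determined by $\chi$ and the Serre functor. A derived equivalence preserves both, which proves (1).

For (2), transport this structure to the Grothendieck group of $Q'$. That group becomes free over $\ZZ[\nu^{\pm1}]$, so all $\nu$-orbits in $Q'$ are infinite. Say that an object of $Q'$ has \emph{level} $s$ if it is generated in degree $-s$. Each level contains finitely many objects, and non-zero morphisms do not lower the level. Since $Q'(b,\nu b)\neq0$, the level is non-decreasing along each $\nu$-orbit, and it is unbounded in both directions.

Let $B$ consist of the first object of level $\geq0$ in each orbit. This is a $\cZ$-basis of the Grothendieck group. For $b,b'\in B$ we have $Q'(b',\nu^sb)=0$ when $s<0$. Since $Q'(b',\nu^sb)\cong Q'(b,\nu^{1-s}b')^*$, the same holds when $s>1$. So the Gram matrix of $\{-,-\}$ on $B$ is $G+qG^{\mathsf T}$, where $G_{bb'}=\dim Q'(b',b)$. This matrix is divisible by $1+q$, and setting $q=-1$ shows that $G=G^{\mathsf T}$. Hence $G$ is a Gram matrix of $L$.
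\end{proof}

\section{Exotic shapes}\label{sec:main}

\subsection{Replacing a corner}

\begin{thm}\label{thm:corner}
Let $\Lambda$ be a graded symmetric algebra, let $e\in\Lambda_0$ be an idempotent, and put $\Delta=e\Lambda e$. Let $\Delta\subseteq E$ be a stable extension, and write $E=\Delta\oplus P$ as graded $\Delta$-bimodules. Then the graded $\Lambda$-bimodule
\[
 \Lambda'=\Lambda\ \oplus\ (\Lambda e\otimes_\Delta P\otimes_\Delta e\Lambda)
\]
has an algebra structure for which $\Lambda\subseteq\Lambda'$ is a stable extension. Moreover,
\[
 e\Lambda'e=E,\qquad \Lambda'e=\Lambda e\otimes_\Delta E,\qquad e\Lambda'=E\otimes_\Delta e\Lambda,\qquad \Lambda'/\Lambda'e\Lambda'=\Lambda/\Lambda e\Lambda.
\]
\end{thm}

\begin{proof}
\emph{The algebra.} The $\Lambda$-bimodule $J=\Lambda e\otimes_\Delta E\otimes_\Delta e\Lambda$ has the associative product
\[
 (a\otimes y\otimes b)(a'\otimes y'\otimes b')=a\otimes y(ba')y'\otimes b'.
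\]
Together with the actions of $\Lambda$, this makes $\Lambda\oplus J$ a graded algebra. The elements $ab-a\otimes1\otimes b$, with $a\in\Lambda e$ and $b\in e\Lambda$, span a $\Lambda$-subbimodule $I$. It is annihilated by $J$ on both sides, so it is an ideal. We define $\Lambda'=(\Lambda\oplus J)/I$.

Put $\widetilde P=\Lambda e\otimes_\Delta P\otimes_\Delta e\Lambda$. Since $J=(\Lambda e\otimes_\Delta e\Lambda)\oplus\widetilde P$, we get $\Lambda'=\Lambda\oplus\widetilde P$. The four equalities follow from this decomposition, and $\Lambda'$ is generated by $\Lambda$ and $E$. The $\Lambda$-bimodule $\widetilde P$ is projective, because $P$ is a summand of a sum of copies of $\Delta\otimes_k\Delta$.

\emph{The kernel of multiplication.} Write $\Omega=\Omega_{E/\Delta}$ and $\Omega'=\Omega_{\Lambda'/\Lambda}$. The natural map $E\otimes_\Delta E\to\Lambda'\otimes_\Lambda\Lambda'$ sends $dy$ to $dy$. It induces a map of $\Lambda'$-bimodules $\Lambda'e\otimes_E\Omega\otimes_Ee\Lambda'\to\Omega'$. By \eqref{equ:Omega} this map is the composite of the isomorphisms
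\[
 \Lambda'e\otimes_E\Omega\otimes_Ee\Lambda'\ \cong\ \Lambda'e\otimes_\Delta P\otimes_\Delta e\Lambda\ \cong\ \Lambda'\otimes_\Lambda\widetilde P\ \cong\ \Omega'.
\]
Since $\Omega$ is a projective $E$-bimodule, $\Omega'$ is a projective $\Lambda'$-bimodule. We also see that $\Omega=e\Omega'e$.

\emph{Self-injectivity.} The multiplication $E\otimes_\Delta E\to E$ splits. So there is $\omega\in\Omega$ such that $1\otimes1-\omega$ commutes with $E$, that is,
\[
 dy=\omega y-y\omega\qquad\text{for all }y\in E.
\]
In particular, $\omega$ commutes with $\Delta$.

Choose a basis $(b_i)$ of $\Lambda$ adapted to the Peirce decomposition with respect to $e$, and let $(b_i^*)$ be the dual basis for a symmetrising form. The $b_i$ and $b_i^*$ with $b_i\in\Delta$ are dual bases of $\Delta$. In a projective $\Delta$-bimodule, every element commuting with $\Delta$ has the form $\sum_{b_i\in\Delta}b_i\omega_0b_i^*$. (It suffices to check this for $\Delta\otimes_k\Delta$, where these elements are the $\sum b_ic\otimes b_i^*$ with $c\in\Delta$.) The $\Delta$-bimodule $\Omega$ is projective, because $E$ is projective over $\Delta$ on both sides. So we can write $\omega$ in this form with $\omega_0\in\Omega$.

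Now let $\omega'=\sum_ib_i\omega_0b_i^*\in\Omega'$, where the sum runs over the whole basis of $\Lambda$. Then $\omega'$ commutes with $\Lambda$, and $e\omega'e=\omega$. For $y\in E$ it follows that
\[
 \omega'y-y\omega'=\omega y-y\omega=dy.
\]
Thus $1\otimes1-\omega'$ commutes with both $\Lambda$ and $E$, and hence with $\Lambda'$. So the multiplication $\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'$ splits as a bimodule map.

Applying $\Hom_{\Lambda'}(-,\Lambda')$ shows that the right module $\Lambda'$ is a summand of the coinduced module $\Hom_\Lambda(\Lambda',\Lambda')$. Over $\Lambda$ the module $\Lambda'$ is projective, hence injective, and coinduction preserves injectives. So $\Lambda'$ is self-injective, and all conditions of Definition \ref{def:stable} hold.
\end{proof}

\subsection{Twisting a local corner}

Suppose now that $\Lambda$ is graded, basic and symmetric. Let $f_1,\ldots,f_n\in\Lambda_0$ be a complete set of primitive orthogonal idempotents, and put
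\[
 e=f_n,\qquad\Delta=e\Lambda e,\qquad H_{ij}=\dim_qf_i\Lambda f_j,\qquad h=H_{nn}.
\]
Let $M$ be a $\Delta$-bimodule as in Lemma \ref{lem:End}. It is graded free on each side, so $\dim_qM=\lambda h$ for some $\lambda\in\cZ$. We assume that $\lambda$ has non-zero constant term. Let $\Lambda^M$ be the algebra which Theorem \ref{thm:corner} assigns to $E=\End_\Delta(M_\Delta)$.

\begin{prop}\label{prop:Cartan}
The $\cZ$-module $\mathsf{K}(\Lambda^M)$ has a basis $p_1,\ldots,p_n$ such that, for $i,j<n$,
\begin{gather*}
 \{p_i,p_j\}=H_{ij}+H_{in}H_{nj}\,\frac{\lambda\overline\lambda-1}{h},\\
 \{p_i,p_n\}=\lambda H_{in},\qquad\{p_n,p_j\}=\overline\lambda H_{nj},\qquad\{p_n,p_n\}=h.
\end{gather*}
\end{prop}

\begin{proof}
Write $\Lambda'=\Lambda^M$. Let $e'\in E$ be the projection onto a summand $\Delta$ of $M_\Delta$ generated in degree $0$. Put $p_i=[f_i\Lambda']$ for $i<n$ and $p_n=[e'\Lambda']$.

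Up to shift, the simple graded $\Lambda'$-modules are the $n-1$ simple modules of $\Lambda/\Lambda e\Lambda$ and the top of $e'\Lambda'$. So $f_i\Lambda'$ is the direct sum of the projective cover of the $i$th of these simples and of shifts of $e'\Lambda'$. Hence the $p_i$ form a basis.

We have $\dim_qE=\lambda\overline\lambda h$. So the free bimodule $P$ is $\Delta\otimes_kV\otimes_k\Delta$ with $\dim_qV=(\lambda\overline\lambda-1)/h$. The first formula now follows from
\[
 f_i\Lambda'f_j=f_i\Lambda f_j\oplus(f_i\Lambda e\otimes_kV\otimes_ke\Lambda f_j).
\]
Next, $Ee'\cong M$ is a free left $\Delta$-module of graded rank $\lambda$, and $e'E\cong M^\vee$ is a free right $\Delta$-module of graded rank $\overline\lambda$. The other formulas follow from $f_i\Lambda'e'=f_i\Lambda e\otimes_\Delta Ee'$, from $e'\Lambda'f_j=e'E\otimes_\Delta e\Lambda f_j$, and from $e'\Lambda'e'\cong\Delta$.
\end{proof}

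Our bimodules come from the next lemma. It is a version of Dugas's construction \cite{Dugas,LL}. We include a proof, which follows the usual argument for twists as in \cite{RZ}.

\begin{lem}\label{lem:twist}
Let $R\subseteq\Delta$ be symmetric algebras. Suppose that $\Delta\cong R\oplus R\oplus F$ as $R$-bimodules, with $F$ free. Then $K=\Omega_{\Delta/R}$ is projective over $\Delta$ on each side, and $-\otimes_\Delta K$ is an autoequivalence of the stable category.
\end{lem}

\begin{proof}
Put $X=\Delta\otimes_R\Delta$ and let $\mu\colon X\to\Delta$ be the multiplication. Both algebras are symmetric and $\Delta$ is projective over $R$, so $R\subseteq\Delta$ is a Frobenius extension. That is, there are an $R$-bimodule map $\varepsilon\colon\Delta\to R$ and a $\Delta$-bimodule map $\delta\colon\Delta\to X$ with
\[
 (\varepsilon\otimes1)\delta=\id=(1\otimes\varepsilon)\delta.
\]
The bimodule $X$ is projective on each side, and both $\mu$ and $\delta$ split on each side. So $K=\ker\mu$ and $K'=\operatorname{coker}\delta$ are projective on each side. Moreover, $K\otimes_\Delta K'$ is the middle homology of the tensor product of the complexes $X\to\Delta$ and $\Delta\to X$, which is
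\[
 X\xrightarrow{\ (\mu,\ 1\otimes\delta)\ }\Delta\oplus(\Delta\otimes_R\Delta\otimes_R\Delta)\xrightarrow{\ (\delta,\ -\mu\otimes1)\ }X.
\]
The first map has the bimodule retraction $1\otimes\varepsilon\otimes1$. The second has the bimodule section $a\otimes b\mapsto-a\otimes1\otimes b$. Therefore
\[
 (K\otimes_\Delta K')\oplus X^2\ \cong\ \Delta\oplus(\Delta\otimes_R\Delta\otimes_R\Delta)\ \cong\ \Delta\oplus X^2\oplus(\Delta\otimes_RF\otimes_R\Delta).
\]
By Krull--Schmidt, $K\otimes_\Delta K'$ is the direct sum of $\Delta$ and a free bimodule. The symmetric argument gives the same for $K'\otimes_\Delta K$.
\end{proof}

\subsection{The algebra $\Gamma$}\label{ssec:Gamma}

The algebra $C=k\langle x,v\rangle/(x^3,v^2,vxv,vx^2v)$ has the basis $c_0,\ldots,c_{11}$ given by
\[
 c_a=x^a,\qquad c_{3+a+3b}=x^avx^b\qquad(0\leq a,b\leq2).
\]
Each product $c_ic_j$ is either zero or equal to $c_l$ with $l\geq i+j$. Let $I_i$ be the span of the $c_l$ with $l\geq i$, so that $I_i=C$ for $i\leq0$ and $I_{12}=0$. These are ideals, and $I_iI_j\subseteq I_{i+j}$.

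For $n\leq12$ define an algebra of $n\times n$ matrices by
\[
 \Gamma_n=\bigoplus_{i,j=1}^nf_i\Gamma_nf_j,\qquad f_i\Gamma_nf_j=I_{i-j}/I_i.
\]
The product induced by $C$ is well defined, because $I_iC\subseteq I_i$ and $I_{i-j}I_j\subseteq I_i$. This is Auslander's construction in the form used by Kuznetsov and Lunts \cite{KL}. We put $\Gamma=\Gamma_{12}$.

\begin{lem}\label{lem:Gamma}
The algebra $\Gamma$ is basic with primitive idempotents $f_1,\ldots,f_{12}$. It is quasi-hereditary, hence of finite global dimension. Moreover, $f_{12}\Gamma f_{12}=C$ and $\dim f_i\Gamma f_j=\min(i,j)$.
\end{lem}

\begin{proof}
The last two claims are immediate. We have $f_1\Gamma_nf_1=k$, and multiplication identifies $f_i\Gamma_nf_1\otimes_kf_1\Gamma_nf_j$ with the subspace $I_{i-1}/I_i$ of $f_i\Gamma_nf_j$. So $\Gamma_nf_1\Gamma_n$ is a heredity ideal. The quotient has components $I_{i-j}/I_{i-1}$ for $2\leq i,j\leq n$, so it is $\Gamma_{n-1}$. By induction $\Gamma$ is quasi-hereditary with $12$ simple modules, and it has finite global dimension by \cite{DR}. It is basic because the twelve rings $f_i\Gamma f_i=C/I_i$ are local.
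\end{proof}

Let $\Lambda=\Gamma\ltimes\Gamma^*$ with $\Gamma^*$ in degree $1$, and let $e=f_{12}$. In the notation of Proposition \ref{prop:Cartan},
\[
 \Delta=C\ltimes C^*,\qquad H_{ij}=(1+q)\min(i,j),\qquad h=12(1+q).
\]
The subalgebra $R=k[x]/(x^3)$ of $\Delta$ lies in degree $0$. As $R$-bimodules, both $C$ and $C^*$ are isomorphic to $R\oplus(R\otimes_kR)$. So Lemma \ref{lem:twist} applies. The bimodule $K=\Omega_{\Delta/R}$ is graded, with
\[
 \dim_qK=h^2/3-h=(3+4q)\,h.
\]

\begin{defn}
For $m\geq0$ let $\Lambda^{(m)}=\Lambda^M$, where $M$ is the $m$th tensor power of $K$ over $\Delta$. Let $Q^{(m)}$ be the shape of $\Lambda^{(m)}$.
\end{defn}

Thus $\Lambda^{(0)}=\Lambda$. The graded rank of the $m$th tensor power is $\lambda_m=(3+4q)^m$, and
\begin{equation}\label{equ:lambda}
 \lambda_m\equiv\pm3+4q^m\pmod{12}\qquad\text{for }m\geq1.
\end{equation}

\subsection{The lattices}

Give $\QQ[q^{\pm1}]^{12}$ the form $\langle a,b\rangle=\sum_ia_i\overline{b_i}$. Let $N(a)$ be the constant term of $\langle a,a\rangle$, which is the sum of the squares of all coefficients of $a$. We use the same notation $N(\mu)$ for $\mu\in\cZ$.

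Let $\one=(1,\ldots,1)$. Let $\sfA\subseteq\ZZ^{12}$ be the root lattice of type $A_{11}$ orthogonal to $\one$, with root system $\Phi$. We recall some facts from \cite[Chapter 4]{CS}. The dual lattice $\sfA^\#$ has the basis
\[
 w_i=(\underbrace{1,\ldots,1}_i,0,\ldots,0)-\tfrac i{12}\one\quad(1\leq i\leq11),\qquad\langle w_i,w_j\rangle=\min(i,j)-\tfrac{ij}{12}.
\]
There is an isomorphism $[-]\colon\sfA^\#/\sfA\to\ZZ/12$ with $[w_i]=i$. The minimal norm in the class $i$ is $i(12-i)/12$, and isometries of $\sfA$ act on the classes by $\pm1$. Extend $[-]$ coefficientwise to Laurent polynomials, and define
\[
 L^{(m)}=\Big\{\kappa+\tfrac{\mu}{12}\one\ \Big|\ \kappa\in\sfA^\#[q^{\pm1}],\ \mu\in\cZ,\ \mu\equiv[\kappa]\lambda_m\ (\mathrm{mod}\ 12)\Big\}.
\]

\begin{lem}\label{lem:haslattice}
The algebra $\Lambda^{(m)}$ has lattice $L^{(m)}$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_m$. The vectors $u_i=w_i+\frac{i\lambda}{12}\one$ for $i\leq11$, together with $u_{12}=\one$, form a $\cZ$-basis of $L^{(m)}$. For $i,j\leq11$ we have
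\[
 \langle u_i,u_j\rangle=\min(i,j)+ij\,\frac{\lambda\overline\lambda-1}{12},\qquad\langle u_i,u_{12}\rangle=i\lambda,\qquad\langle u_{12},u_{12}\rangle=12.
\]
Multiplying by $1+q$ gives the Gram matrix of Proposition \ref{prop:Cartan}.
\end{proof}

\begin{prop}\label{prop:lattices}
The lattices $L^{(m)}$ are pairwise non-isometric, and $L^{(m)}$ is extended only for $m=0$.
\end{prop}

\begin{proof}
The lattice $L^{(0)}=\cZ^{12}$ is extended. From now on let $m\geq1$.

\emph{Short vectors.} We claim that the non-zero vectors of $L^{(m)}$ with $N\leq2$ are exactly those in the sets $q^s\Phi$ for $s\in\ZZ$. Let $a=\kappa+\frac\mu{12}\one$ be such a vector, so that $N(a)=N(\kappa)+N(\mu)/12$.

If $[\kappa]=0$, then $12$ divides $\mu$, which forces $\mu=0$. So $a\in\sfA[q^{\pm1}]$, and it lies in some $q^s\Phi$.

Suppose that $[\kappa]\neq0$. Then $N(\kappa)\geq11/12$. The non-zero coefficients of $[\kappa]$ are $\pm1$ or $\pm2$, since the other classes have minimal norm at least $27/12$. By \eqref{equ:lambda}, the lowest term of $[\kappa]\lambda_m$ has coefficient $\pm3$ or $6$ in $\ZZ/12$. The highest term lies in a different degree and has coefficient $\pm4$. So $N(\mu)\geq25$ and $N(a)\geq3$, a contradiction. This proves the claim.

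The sets $q^s\Phi$ are the irreducible components of the root system of $N$. The orthogonal complement of $\Phi$ in $L^{(m)}$, with respect to $\langle-,-\rangle$, is $\cZ\one$.

\emph{Isometries.} Let $\varphi\colon L^{(m)}\to L^{(m')}$ be an isometry, with $m'\geq1$. By the above, $\varphi(\Phi)=q^s\Phi$ and $\varphi(\one)=\pm q^t\one$ for some $s$ and $t$. Applying $\varphi$ to $w_1+\frac{\lambda_m}{12}\one$ gives
\[
 q^t\lambda_m\equiv\pm q^s\lambda_{m'}\pmod{12}.
\]
By \eqref{equ:lambda}, the left side has exactly two non-zero terms and their degrees differ by $m$. On the right side they differ by $m'$. So $m=m'$.

\emph{Extension from $\ZZ$.} Suppose that $L^{(m)}$ has a basis with constant Gram matrix, and let $X$ be its $\ZZ$-span. Then $L^{(m)}=\bigoplus_sq^sX$, and this sum is orthogonal with respect to $N$. No vector has $N=1$, so every root lies in a single summand. As $\Phi$ is irreducible, we may replace $X$ by some $q^sX$ and assume that $\sfA\subseteq X$.

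The orthogonal complement of $\sfA$ in $X$ has rank one, and its generator also generates $\cZ\one$. So that generator is $\pm q^t\one$ for some $t$, and $\QQ X=\QQ\sfA\oplus\QQ q^t\one$. The component of $w_1+\frac{\lambda_m}{12}\one$ in $X$ is therefore $w_1+\frac{cq^t}{12}\one$, where $c$ is the coefficient of $q^t$ in $\lambda_m$. This component belongs to $L^{(m)}$, so $\lambda_m\equiv cq^t$ modulo $12$. That contradicts \eqref{equ:lambda}.

Hence $L^{(m)}$ is not extended. In particular it is not isometric to $L^{(0)}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The shapes $Q^{(m)}$ have the following properties.
\begin{enumerate}
\item $\sfD_{Q^{(m)}}(A)\cong\sfD(\Gamma\otimes_kA)$ for every $m\geq0$ and every $k$-algebra $A$.
\item They are pairwise not derived equivalent.
\item For $m\geq1$, the shape $Q^{(m)}$ is not derived equivalent to the shape of any non-negatively graded self-injective algebra, and in particular not to the repetitive category of any finite dimensional algebra.
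\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:twist}, Lemma \ref{lem:End} and Theorem \ref{thm:corner}, the inclusion $\Lambda\subseteq\Lambda^{(m)}$ is a stable extension. So (1) follows from Lemma \ref{lem:transfer}, Lemma \ref{lem:Gamma} and Theorem \ref{thm:GHJS}.

By Lemma \ref{lem:haslattice}, the algebra $\Lambda^{(m)}$ has lattice $L^{(m)}$. Parts (2) and (3) now follow from Proposition \ref{prop:lattices} and the two parts of Lemma \ref{lem:invariant}. For the final statement, recall that the repetitive category of an algebra $B$ is the shape of the non-negatively graded algebra $B\ltimes B^*$.
\end{proof}

\section{Examples}\label{sec:ex}

We first look more closely at the algebras just constructed, and then apply Theorem \ref{thm:corner} in a much smaller case.

\subsection{The algebras $\Lambda^{(m)}$}

\begin{ex}
For $m=1$ we have $\lambda\overline\lambda-1=12(q^{-1}+2+q)$. Thus
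\[
 \Lambda^{(1)}=\Lambda\oplus(\Lambda e\otimes_kV\otimes_ke\Lambda),
\]
where $V$ is two dimensional and lives in degrees $-1$ and $0$. The algebra $\Lambda^{(1)}$ is concentrated in degrees $-1,\ldots,2$, and $\Gamma\otimes_\Lambda\Lambda^{(1)}$ is a tilting object of its graded stable category. By Theorem \ref{thm:main}(3), no derived equivalence can remove the negative part of the grading.
\end{ex}

\begin{cor}\label{cor:ungraded}
Let $m$ be odd. As an ungraded algebra, $\Lambda^{(m)}$ is stably equivalent of Morita type to $\Gamma\ltimes\Gamma^*$, but it is not derived equivalent to it.
\end{cor}

\begin{proof}
The stable equivalence is given by the stable extension. Forgetting the grading amounts to setting $q=1$, and $\lambda_m(1)=7^m\equiv7$ modulo $12$. So the Euler form on $K_0(\proj\Lambda^{(m)})$ is twice the form on
\[
 \Big\{\kappa+\tfrac\mu{12}\one\ \Big|\ \kappa\in\sfA^\#,\ \mu\in\ZZ,\ \mu\equiv7[\kappa]\ (\mathrm{mod}\ 12)\Big\}.
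\]
A vector of norm $1$ in this group would have $[\kappa]=\pm1$ and $\mu=\pm1$, which is impossible. So no perfect complex $X$ over $\Lambda^{(m)}$ has $\chi(X,X)=2$. The projective module $f_1\Lambda$ over $\Lambda=\Gamma\ltimes\Gamma^*$ does have this property.
\end{proof}

The integral lattice in this proof is unimodular and positive definite, of rank $12$, and has no vector of norm $1$. It is therefore $D_{12}^+$; see \cite[Chapter 16]{CS}. So the stable equivalence replaces the Cartan form $2\cdot\ZZ^{12}$ of the trivial extension by $2\cdot D_{12}^+$.

\subsection{A dihedral corner}

\begin{ex}
Let $\Delta=k\langle x,y\rangle/(x^2,y^2,xyxy-yxyx)$ and $R=k[x]/(x^2)$. As $R$-bimodules,
\[
 \Delta=R\oplus R\,yxy\oplus RyR.
\]
So Lemma \ref{lem:twist} gives a bimodule $K$, which has rank $3$.

Adjoin to $\Delta$ a second vertex and arrows $\alpha$ and $\beta$ to and from it. Impose $\alpha\beta=xyxy$, and let $x$ and $y$ annihilate $\alpha$ and $\beta$. The result is a symmetric algebra $\Lambda$ of dimension $12$. With $x,y$ in degree $1$ and $\alpha,\beta$ in degree $2$ it satisfies the hypotheses of \cite{GHJS}.

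Applying Proposition \ref{prop:Cartan} with the trivial grading, the Euler forms of $\Lambda$ and $\Lambda^K$ have Gram matrices
\[
 \begin{pmatrix}2&1\\1&8\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}3&3\\3&8\end{pmatrix}.
\]
The first form is even and the second is odd. So $\Lambda$ and $\Lambda^K$ are stably equivalent of Morita type and not derived equivalent.
\end{ex}

\end{document}
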